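\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{C}\mathrm{P}^1}
\newcommand{\SL}{\mathrm{SL}_2}
\newcommand{\Stwo}{\mathrm{S}^2}
\newcommand{\Sthree}{\mathrm{S}^3}
\newcommand{\Hthree}{\mathrm{H}^3}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Zyl}{\mathcal{Z}}
\newcommand{\Lax}{\mathcal{A}}
\newcommand{\bfy}{\mathbf{y}}
\newcommand{\bfc}{\mathbf{c}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\epsilon}
\newcommand{\ol}{\overline}
\newcommand{\tp}{\mathrm{t}}
\newcommand{\mat}[1]{\begin{bmatrix}#1\end{bmatrix}}
\newcommand{\smat}[1]{\bigl[\begin{smallmatrix}#1\end{smallmatrix}\bigr]}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
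\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{Embedded minimal $n$-noids in hyperbolic 3-space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the conjecture of Bobenko, Heller and Schmitt that embedded minimal $n$-noids in $\Hthree$ exist for every $n\ge2$. These are conformal embeddings of an $n$-punctured sphere into $\Sthree=\Hthree\cup\Stwo\cup\Hthree$ which are minimal in both copies of $\Hthree$ and have Delaunay ends. For $n\ge4$ the weights of the ends can be any sufficiently small nonzero numbers. We also prove their conjecture that open $n$-noids with small necksize extend to $n$-noids.
\end{abstract}

\maketitle

\section*{Introduction}

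Minimal surfaces in hyperbolic 3-space with several boundary curves at infinity occur in geometry and, through their renormalized area, in the AdS/CFT correspondence. Since they are Willmore surfaces, one can ask that such a surface continue through the ideal boundary $\Stwo$ into a second copy of $\Hthree$, and that it do so again at every further boundary curve. The basic examples are the Delaunay cylinders of Babich and Bobenko~\cite{BB}, which cross $\Stwo$ infinitely often. Bobenko, Heller and Schmitt~\cite{BHS} call a surface of this kind an \emph{$n$-noid} if it is a conformal immersion of an $n$-punctured sphere with Delaunay monodromy at each puncture. Their main theorem produces \emph{open} $n$-noids, which are minimal immersions of a sphere with $n$ holes and contain neither the ends nor the curves at infinity. They conjectured that these surfaces extend to $n$-noids, and that embedded $n$-noids exist for all $n\ge2$. To our knowledge, the existence of an $n$-noid with $n\ge3$, embedded or not, has not been proved before.

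This paper proves both conjectures. The open $n$-noids with small necksize extend (theorem~\ref{thm:noid}), and every $n$-punctured sphere is the domain of an $n$-noid (corollary~\ref{cor:conformal}). Embedded $n$-noids exist for every $n\ge2$, and for $n\ge4$ their weights can be any sufficiently small nonzero real numbers (theorem~\ref{thm:main}).

There are two difficulties. The first is that the Iwasawa factorization for $\Hthree$ fails along infinitely many curves in each end. We factorize instead in the real form of de~Sitter space, where the Gauss map takes its values, and recover the surface by an evaluation formula which is regular at $\Stwo$. The second is that making the necks small does not give embedded surfaces. An end with small necks is a chain of nested spheres which fills out a half-space, and for fixed attaching points two of the ends meet (proposition~\ref{prop:intersect}). We therefore move the attaching points to within $e^{-K/\eps}$ of the ideal boundary, where $\eps$ is the perturbation parameter and $K$ is a large constant. The corresponding chains then contract into small disjoint balls. This requires estimates which stay uniform as the attaching points approach $\Stwo$.

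We use the loop group method of~\cite{DPW}; see~\cite{Bob,DIK} for $\Hthree$. The potentials are those of~\cite{BHS}. Their form, the use of the implicit function theorem for the monodromy problem, and the $\lambda$-dependent coordinates are due to Traizet~\cite{Tra}. The comparison of an end with a Delaunay frame follows the strategy of Kilian, Rossman and Schmitt~\cite{KRS} and Raujouan~\cite{Rau}, who work in the compact real form, where the factorization is global. Crossings of the ideal boundary were analyzed in~\cite{HH}. The passage to de~Sitter space is the dual surface construction of~\cite{BHR}. It was developed further by Heller, Schiemanowski and Weiss~\cite{HSW}, who observed that the singularities arise where an eigenline of the Higgs field becomes lightlike. Within a single copy of $\Hthree$, where no continuation is required, properly embedded minimal surfaces of arbitrary topology are known~\cite{MW}.

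The paper is organized as follows. Section~\ref{sec:loop} contains the evaluation formula. In section~\ref{sec:delaunay} we factorize the Delaunay frame and show that its perturbations give embedded ends. In section~\ref{sec:noids} we solve the monodromy problem and construct $n$-noids. Section~\ref{sec:embedded} deals with embeddedness.

\section{The loop group method across the ideal boundary}
\label{sec:loop}

\subsection{Real loops}

Let $\W$ be the Banach algebra of loops $x=\sum x_j\lambda^j$ on the unit circle with $\|x\|=\sum|x_j|<\infty$. For matrix loops $|\cdot|$ is the operator norm. Holomorphic functions are applied to nearly constant loops through their power series. A loop is \emph{positive} if $x_j=0$ for $j<0$, and $\W_+$ is the algebra of positive loops. A loop is \emph{real} if it is fixed by
\[
  x^\ast(\lambda)=\ol{x(-1/\bar\lambda)},
\]
where matrices are conjugated entrywise and not transposed. For example,
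\[
  \kappa=\lambda^{-1}-\lambda
\]
is real. With $x_-=\sum_{j<0}x_j\lambda^j$, the loop $x_\bbR=x_-+\Re x_0+x_-^\ast$ is real, and $x-x_\bbR$ is positive with imaginary constant term.

Let $\Lambda=\SL(\W)$, and let $\Lambda_\bbR$ and $\Lambda_+$ be its subgroups of real and of positive loops. Their intersection is $\SL(\bbR)$. By the inverse function theorem, $\Phi=1+Y\in\Lambda$ with $Y$ small has a factorization $\Phi=FB$ with $F\in\Lambda_\bbR$ and $B\in\Lambda_+$, which is real analytic in $\Phi$ and satisfies
\begin{equation}
  \label{eq:split}
  F=1+Y_\bbR+O(\|Y\|^2),\qquad B=1+Y-Y_\bbR+O(\|Y\|^2).
\end{equation}
Hence the \emph{big cell} $\Lambda_\bbR\Lambda_+$ is open. We will often use the real matrices
\[
  E(z)=\mat{1&z\\0&1},\qquad D(\varrho)=\mat{\varrho^{1/2}&0\\0&\varrho^{-1/2}},\qquad V_h=\mat{0&-h^2\\1&0},
\]
and we keep the notation $E$ and $D$ for complex or loop arguments.

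\subsection{The evaluation formula}

Write the points of $\Sthree=\bbR^3\cup\{\infty\}$ as $q=(q',q'')\in\bbC\times\bbR$. The ideal boundary is $\Stwo=\{q''=0\}\cup\{\infty\}$, and the two half-spaces are the two copies of $\Hthree$. In the lightcone model, $q$ is the line through $(H,q'')$ with $H=\smat{|q|^2&q'\\\ol{q'}&1}$. The group $\SL(\bbC)$ acts by $H\mapsto gH\bar g^\tp$, conformally on $\Sthree$ and isometrically on each copy of $\Hthree$. The sphere
\[
  \iota\colon\CP\to\Sthree,\qquad \iota(z)=(\Re z,\,\Im z),
\]
has image $\{\Im q'=0\}\cup\{\infty\}$. It is orthogonal to $\Stwo$ and $\SL(\bbR)$-equivariant. For $z=v_1/v_2$ and $v=(v_1,v_2)^\tp$, the point $\iota(z)$ is the line through $(\Re(v\bar v^\tp),\Im(v_1\bar v_2))$.

To a loop $\Phi=FB$ in the big cell we associate the parametrized sphere
\[
  \sigma_\Phi=F|_1\circ\iota\circ B|_0\colon\CP\to\Sthree,
\]
where the subscripts are values of $\lambda$. By equivariance it does not depend on the factorization, and
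\begin{equation}
  \label{eq:equivariance}
  \sigma_{G\Phi b}=G|_1\circ\sigma_\Phi\circ b|_0\qquad(G\in\Lambda_\bbR,\ b\in\Lambda_+).
\end{equation}
By~\eqref{eq:split}, $\sigma_\Phi$ is $O(\|\Phi-1\|)$-close to $\iota$ in $C^1$ when $\Phi$ is near $1$.

A \emph{frame} is a holomorphic map $z\mapsto\Phi(z)\in\Lambda$ such that $\xi=\Phi^{-1}\Phi_z=\sum_{j\ge-1}\xi_j\lambda^j$, where $\xi_{-1}$ is strictly lower triangular and the upper right entry of $\xi_0$ is $1$. A \emph{gauge} is a loop $b\in\Lambda_+$ with $b|_0$ lower triangular. Multiplying $\Phi$ on the right by a gauge does not change $\sigma_\Phi(0)$. Our frames are $\Phi=(\bfy_z,\bfy)$, where $\bfy$ is a $\W^2$-valued solution of
\begin{equation}
  \label{eq:scalar}
  \bfy_{zz}=\kappa Q\,\bfy,\qquad\text{so that}\qquad \xi=\mat{0&1\\\kappa Q&0},
\end{equation}
and the \emph{potential} $Q$ is holomorphic with values in $\W_+$.

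\begin{theorem}
  \label{thm:eval}
  If a frame $\Phi$ takes values in the big cell, then $f(z)=\sigma_{\Phi(z)}(0)$ is a real analytic conformal immersion into $\Sthree$, with
  \begin{equation}
    \label{eq:df}
    \dd f=(\dd\sigma_{\Phi(z)})_0\circ\dd z .
  \end{equation}
  It meets $\Stwo$ orthogonally and is minimal in $\Hthree\cup\Hthree$.
\end{theorem}

\begin{proof}
Fix a point and a tangent vector $\dot z$. Write $\Phi=FB$ at this point, and let $b=B|_0$, $v=b\,(0,1)^\tp$ and $Y=B\xi B^{-1}\dot z$. By~\eqref{eq:split}, the derivative of $F|_1$ is $F|_1(\Re Y_0+Z)$ with $Z=Y_{-1}-\ol{Y_{-1}}$, and the derivative of $B|_0$ is $i(\Im Y_0)b$.

The matrix $Y_{-1}$ is a multiple of $v\,(v_2,-v_1)$. So for $H=\Re(v\bar v^\tp)$ the product $ZH$ is a combination of $vv^\tp$ and $\bar v\bar v^\tp$, and is symmetric. As $\bar Z=-Z$, we get $ZH+H\bar Z^\tp=0$. Thus $Z$ does not move the point $\iota(b\cdot0)$. By equivariance, the two remaining terms add up to the image under $F|_1\circ\iota$ of the vector field of $Y_0$ at $b\cdot0$. Now $b^{-1}Y_0b$ differs from $\xi_0\dot z$ by a commutator with $\xi_{-1}$, which is lower triangular. Its vector field at $0$ is therefore $\dot z$. This proves~\eqref{eq:df}. So $f$ is a conformal immersion, tangent to spheres which are orthogonal to $\Stwo$.

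Where $f\notin\Stwo$ we can locally choose the factorization with $B|_0\cdot0=\pm i$. Let $C=2^{-1/2}\smat{1&\pm i\\\pm i&1}$. Then $C^{-1}B$ is a gauge, and $C^{-1}FC$ has the form $\smat{\alpha&\beta\\\beta^\ast&\alpha^\ast}$. Apply to $C^{-1}\Phi=(C^{-1}FC)(C^{-1}B)$ the conjugation which multiplies upper right entries by $\lambda^{-1}$ and lower left entries by $\lambda$. The first factor becomes a loop $\tilde F$ with $\tilde F(\lambda)^{-1}=\ol{\tilde F(-1/\bar\lambda)}{}^\tp$, the second stays positive, and $\xi$ acquires the residue $\smat{0&1\\0&0}$ at $\lambda=0$. Hence
\[
  \tilde F^{-1}\dd\tilde F=\lambda^{-1}\varphi+\eta_0+\lambda\bar\varphi^\tp
\]
with a nowhere vanishing nilpotent $(1,0)$-form $\varphi$. For such $\tilde F$, the map $\tilde F|_1\tilde F|_{-1}^{-1}$ is a minimal immersion into the Hermitian matrix model of $\Hthree$; see~\cite{Bob} and~\cite[theorem~1.1]{BHS}. Here this map is $C^{-1}F|_1\ol{F|_1}{}^\tp C$, which represents $C^{-1}f$.
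\end{proof}

\begin{remark}
  \label{rem:agree}
  The proof shows that, away from $\Stwo$ and up to an isometry, \eqref{eq:scalar} gives the surface which~\cite{BHS} obtains from $\smat{0&\lambda^{-1}\\(1-\lambda^2)Q&0}\dd z$ with evaluation points $\pm1$. Its associated family of flat connections has the monodromy of $\Phi$, up to conjugation.
\end{remark}

The following lemma is the analogue of Traizet's theorem on $\lambda$-dependent coordinates~\cite[section~3]{Tra}.

\begin{lemma}
  \label{lem:coordinate}
  Let $\Phi$ be a frame on a disk of radius $r$ about $z$, and let $\psi\in\W_+$ satisfy $\psi(0)=z$ and $\|\psi-z\|<r$. Then $\Phi(z)^{-1}\Phi(\psi)$ is a gauge.
\end{lemma}

\begin{proof}
The path $b(s)=\Phi(z)^{-1}\Phi(z+s(\psi-z))$ satisfies $b^{-1}b_s=(\psi-z)\,\xi(z+s(\psi-z))$. This loop is positive, and at $\lambda=0$ it is a multiple of $\xi_{-1}(z)$.
\end{proof}

\subsection{$n$-noids}

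By~\eqref{eq:equivariance}, $f$ is single-valued if each monodromy of $\Phi$ is real and equals $\pm1$ at $\lambda=1$. We say that an end has \emph{weight} $\tau\in\bbR\setminus\{0\}$ if, up to a common sign which depends on the coordinate, the monodromy around it has the eigenvalues
\[
  e^{\pm\pi i\mu},\qquad \mu=\sqrt{1+4\tau\kappa}.
\]
These are the Delaunay eigenvalues of~\cite{BHS}, whose parameter $q$ is determined by $4\tau=q/(q^2-1)$ and $|q|>1$.

\begin{definition}[\cite{BHS}]
  An \emph{$n$-noid} is a conformal immersion of an $n$-punctured sphere into $\Sthree$ which is minimal in $\Hthree\cup\Hthree$ and has Delaunay eigenvalues around each puncture. An \emph{open $n$-noid} is a conformal minimal immersion of a sphere with $n$ holes into $\Hthree$ with Delaunay eigenvalues around each hole.
\end{definition}

\section{Delaunay cylinders}
\label{sec:delaunay}

In this section $\tau>0$ is small, and the positive constants $c$ and $C$ do not depend on $\tau$. The Delaunay frame is
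\[
  e^{uA},\qquad A=\mat{0&1\\-\mu^2/4&0},\qquad u=x+iy.
\]
Its monodromy $e^{2\pi A}$ is real and equals $-1$ at $\lambda=1$.

\subsection{The factorization}

\begin{lemma}
  \label{lem:factor}
  For all $u$ there is a factorization $e^{uA}=F(u)B(y)$ with $F(u)=e^{xA}F(iy)\in\Lambda_\bbR$ and $B(y)\in\Lambda_+$. It satisfies $\|B(y)^{\pm1}\|\le Ce^{3y/4}$ for $y\ge0$.
\end{lemma}

\begin{proof}
We reduce the Lax equation to the Euler top. Define $m$ near $1$ and $\theta$ near $0$ by $m^2\cos2\theta=1$ and $m^2\sin2\theta=8\tau$. Let $\psi(y)$ solve $\psi'=g_1$ with $\psi(0)=0$, where
\[
  g_2=m\cos\theta\sin\psi,\qquad g_3=m\cos\theta\cos\psi,\qquad g_1=(m^2\sin^2\theta+g_2^2)^{1/2}.
\]
Then $g_1'=g_2g_3$, $g_2'=g_3g_1$ and $g_3'=-g_1g_2$. The matrices
\[
  e_1=\mat{0&-2/m\\-m/2&0},\qquad e_2=\mat{-1&0\\0&1},\qquad e_3=\mat{0&2/m\\-m/2&0}
\]
satisfy $[e_2,e_3]=2e_1$, $[e_3,e_1]=2e_2$ and $[e_1,e_2]=-2e_3$. Therefore
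\[
  U=\tfrac12(g_1\cos\theta\,e_1+g_3\sin\theta\,e_3),\quad W=\tfrac12g_2e_2,\quad X=\tfrac12(g_3\cos\theta\,e_3-g_1\sin\theta\,e_1)
\]
satisfy $U'=[W,X]$, $W'=[X,U]$ and $X'=[U,W]$. With $\alpha=\frac12(U+iW)$, these equations say that the real loops
\[
  \Lax=\lambda^{-1}\alpha+X-\lambda\bar\alpha,\qquad Y=i\lambda^{-1}\alpha+i\lambda\bar\alpha
\]
solve $\Lax'=[\Lax,Y]$. At $y=0$ we have $\Lax=A$. Define $F(iy)$ and $B(y)$ by
\[
  F'=FY,\qquad B'=(i\Lax-Y)B=(iX-2i\lambda\bar\alpha)B,\qquad F(0)=B(0)=1.
\]
Then $F$ is real and $B$ is positive. Differentiating shows $F\Lax F^{-1}=A$, and then $FB=e^{iyA}$. It follows that
\begin{equation}
  \label{eq:lax}
  \Lax=F^{-1}AF=BAB^{-1}.
\end{equation}

After conjugation by $D(m/2)$ the $e_j$ have norm $1$. Since $|g_2|\le g_1\le m$, we then have $|X|+2|\alpha|\le\frac m2+m\sin\theta+\psi'$. The angle $\psi$ increases by $\pi$ in the time $y_\tau=\int_0^\pi\dd\psi/g_1$, which is comparable to $\log(1/\tau)$. So $\psi(y)\le\pi+\pi y/y_\tau$. As $\frac m2+m\sin\theta+\pi/y_\tau\to\frac12$ for $\tau\to0$, Gronwall's inequality gives the bound.
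\end{proof}

\subsection{The profile curve}

For real $h\ne0$ let
\begin{equation}
  \label{eq:T}
  T_h(q)=\log\frac{|q-(ih,0)|}{|q+(ih,0)|},\qquad\text{so that}\qquad \tanh T_h(q)=-\frac{2h\Im q'}{|q|^2+h^2}.
\end{equation}
The M\"obius transformation $\omega\mapsto(\omega-ih)/(\omega+ih)$, extended to $\Sthree$ and followed by logarithmic polar coordinates, identifies $\Sthree\setminus\{(\pm ih,0)\}$ conformally with a round cylinder $\Zyl_h\subset\bbR\times\bbR^3$ whose axial coordinate is $T_h$. If $\phi$ is the latitude on its spherical factor, then the ideal boundary is $\{\phi=0\}$, and the hyperbolic metric is the cylinder metric divided by $\sin^2\phi$. The matrix $\exp(isV_h/2h)$ translates $\Zyl_h$ by $s$. The centralizer of $V_h$ acts by screw motions.

Let $f_\tau(u)=\sigma_{e^{uA}}(0)$, defined on $\bbC/2\pi\bbZ$. Since $A|_1=-V_2/4$, this is a surface of revolution in $\Zyl_2$. After a rotation,
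\[
  f_\tau=(T(y),\ e^{ix}\cos\phi(y),\ \sin\phi(y)).
\]
Here $\cos\phi>0$, because $f_\tau$ is an immersion.

\begin{lemma}
  \label{lem:profile}
  The profile curve satisfies
  \begin{equation}
    \label{eq:profile}
    T'=-4\tau\sin^2\phi,\qquad T'^2+\phi'^2=\cos^2\phi,\qquad |\tan\phi|=|g_2|/4\tau.
  \end{equation}
  For each $u$ there is a screw motion $S$ such that $SF(u)|_1$ and $Sf_\tau(u)$ lie in compact subsets of $\SL(\bbC)$ and $\Zyl_2$ which are independent of $u$ and $\tau$. The derivative of $B(y)|_0\colon\CP\to\CP$ at $0$ is bounded in the round metric.
\end{lemma}

\begin{proof}
The second equation is conformality. Let $v=B|_0(0,1)^\tp$, $\omega=v_1/v_2$ and $\gamma=\Im(v_1\bar v_2)$. By~\eqref{eq:df}, the map $F|_1\circ\iota$ takes the tangent vector $v_2^{-2}$ at $\omega$ to $\partial_xf_\tau$. This vector has round length $2/|v|^2$ and hyperbolic length $1/|\gamma|$. Hence $|\tan\phi|=|\gamma|$.

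By~\eqref{eq:lax}, $\alpha=-\tau v\,(v_2,-v_1)$. Therefore $iWv=(\alpha-\bar\alpha)v=2i\tau\gamma\bar v$. This gives $W^2=4\tau^2\gamma^2$, which is the third equation, and $\det(Wv,v)=-4i\tau\gamma^2$.

The unit vector field $-\partial_T$ is generated by $iA|_1$. Its pullback $\mathcal K$ by $F|_1$ is generated by $i\Lax|_1=iX-W$. Along the sphere $\iota$, the field of $iX$ is normal and the field of $-W$ is tangent. At $\omega$ the latter equals $-\det(Wv,v)v_2^{-2}=4i\tau\gamma^2v_2^{-2}$. So the component of $-\partial_T$ tangent to $f_\tau$ is $4\tau\tan^2\phi\,\partial_yf_\tau$. Pairing it with $\partial_yf_\tau$ gives the first equation.

The matrices $\Lax|_1=F|_1^{-1}A|_1F|_1$ are uniformly bounded conjugates of a fixed semisimple matrix. Hence $SF|_1$ is bounded for a suitable screw motion $S$. Comparing $\mathcal K$ with $\partial_xf_\tau$, whose length in $\Zyl_2$ is $\cos\phi$, we see that $\mathcal K$ has round length $2/(|v|^2\cos\phi)$ at $\iota(\omega)$. Since $\mathcal K$ is bounded, so is $2/|v|^2$, which is the last claim. On the other hand,
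\[
  \tau|v|^2=|\alpha|\le Cg_1\le C\tau/\cos\phi
\]
by the third equation, so the length of $\mathcal K$ at $\iota(\omega)$ is bounded below. As $\partial_T$ vanishes at $(\pm2i,0)$, the point $Sf_\tau(u)$ stays away from these two points.
\end{proof}

\begin{lemma}
  \label{lem:chord}
  For $u,\tilde u\in\bbC/2\pi\bbZ$ with $\tilde y\ge y$, and with distances in $\Zyl_2$ taken in $\bbR^4$,
  \[
    |f_\tau(u)-f_\tau(\tilde u)|\ge c\tau\min(1,|u-\tilde u|),\qquad T(y)-T(\tilde y)\ge c\tau(\tilde y-y-3).
  \]
  In particular $f_\tau$ is an embedded $2$-noid.
\end{lemma}

\begin{proof}
By~\eqref{eq:profile} we have $\cos\phi\ge c\tau$ and $|\phi'|\le1$, and $|\phi'|\ge\frac12$ wherever $|\sin\phi|\le\frac12$. Let $\ell=\min(1,\tilde y-y)$. If $|\sin\phi|<\frac12$ on $[y,\tilde y]$, then $\sin\phi$ changes by at least $c\ell$, and $\tilde y-y<3$. Otherwise $|\sin\phi|\ge\frac14$ on a subinterval of length $\ell/4$, and $T(y)-T(\tilde y)\ge\tau\ell/16$. Applied to consecutive intervals of length $3$, this proves the second inequality. The first follows because the rotating components of the two points differ by at least $c\tau|e^{ix}-e^{i\tilde x}|$.
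\end{proof}

\subsection{Perturbed Delaunay ends}

\begin{proposition}
  \label{prop:perturb}
  Given $C_0,y_0>0$, there are $C$ and $y_1\ge y_0$ such that the following holds for small $\tau$. Let $\Phi=e^{uA}P(u)$ be a frame on $\{y\ge y_0\}$, where $P$ is $2\pi$-periodic and $\|P-1\|\le C_0\tau e^{-2y}$. Then $\Phi$ lies in the big cell, the immersion $f=\sigma_\Phi(0)$ satisfies
  \begin{equation}
    \label{eq:close}
    |f-f_\tau|+|\dd f-\dd f_\tau|\le C\tau e^{-y/2}
  \end{equation}
  in $\Zyl_2\subset\bbR^4$, and $f$ is injective on $\{y\ge y_1\}/2\pi\bbZ$.
\end{proposition}

\begin{proof}
Write $\Phi=F\hat PB$ with $\hat P=BPB^{-1}$. By lemma~\ref{lem:factor}, $\hat P=1+O(\tau e^{-y/2})$. So $\Phi$ is in the big cell, and
\[
  \sigma_\Phi=F|_1\circ\sigma_{\hat P}\circ B|_0,
\]
where $\sigma_{\hat P}$ is $O(\tau e^{-y/2})$-close to $\iota$ in $C^1$. Screw motions are isometries of $\bbR^4$, so~\eqref{eq:close} follows from~\eqref{eq:df} and the bounds of lemma~\ref{lem:profile}. On $\{y\ge y_1\}$, the values of $f-f_\tau$ at $u$ and $\tilde u$ then differ by at most $2C\tau e^{-y_1/2}\min(1,|u-\tilde u|)$. For large $y_1$, lemma~\ref{lem:chord} shows that $f$ is injective there.
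\end{proof}

\section{Minimal $n$-noids with small weights}
\label{sec:noids}

\subsection{Potentials}

Let $n\ge3$. A \emph{configuration} consists of nonzero real numbers $\beta_1,\dots,\beta_n$ and distinct points $p_k=x_k+ih_k\in\bbC$. It is \emph{balanced} if
\begin{equation}
  \label{eq:balance}
  \sum\beta_k=\sum\beta_kx_k=\sum\beta_k|p_k|^2=0.
\end{equation}
Equivalently, the matrices
\[
  v_k=\beta_k\mat{x_k&-|p_k|^2\\1&-x_k}
\]
add up to zero. The matrices $v_k$ and $v_l$ are parallel only if $p_l\in\{p_k,\bar p_k\}$, so they are not all parallel.

We fix a balanced \emph{reference configuration}, in which real points are allowed, and work in a small compact neighborhood $\mathcal O$ of it. All constants, and all smallness conditions on $\eps>0$, are uniform on $\mathcal O$. In particular they remain valid as $h_k\to0$. Choose $r>0$ and a base point $z_\ast$ such that the disks $|z-p_k|\le8r$ are disjoint and do not contain $z_\ast$. Let
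\begin{equation}
  \label{eq:potential}
  Q=\eps\sum_{k=1}^n\Bigl(\frac{a_k}{(z-z_k)^2}+\frac{b_k}{z-z_k}\Bigr),\qquad a_k=\beta_kh_k,\quad b_k,z_k\in\W_+.
\end{equation}
Let $\Phi$ be the frame of~\eqref{eq:scalar} with $\Phi(z_\ast)=E(z_\ast)$, on the universal cover of $\{|z-p_k|>r/8\text{ for all }k\}$. Then $\hat\Phi=\Phi E(z)^{-1}$ satisfies
\begin{equation}
  \label{eq:hat}
  \hat\Phi^{-1}\hat\Phi_z=\kappa QJ,\qquad J=\mat{z&-z^2\\1&-z},\qquad\hat\Phi(z_\ast)=1.
\end{equation}
The residue of $QJ/\eps$ at $z_k$ is $R_k=a_kJ'(z_k)+b_kJ(z_k)$, and $\det R_k=-a_k^2$. The form $QJ\dd z$ is holomorphic at $\infty$ if and only if $\sum R_k=0$. For $(b_k,z_k)=(i\beta_k,p_k)$ we have $R_k=iv_k$.

\begin{definition}
  The potential~\eqref{eq:potential} is \emph{admissible} if $\sum R_k=0$, the monodromy of $\Phi$ is real, and $\|b_k-i\beta_k\|+\|z_k-p_k\|\le C_0\eps$ for all $k$. Here $C_0$ is any fixed constant, on which later constants may depend.
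\end{definition}

\begin{lemma}
  \label{lem:potential}
  For suitable $\mathcal O$ and $C_0$, and for small $\eps$, every balanced configuration in $\mathcal O$ has an admissible potential, which depends continuously on the configuration.
\end{lemma}

\begin{proof}
First let $s=\eps\kappa$, $a_k$, $b_k$, $z_k$ be complex numbers near their reference values, with $s$ near $0$. The monodromy of~\eqref{eq:hat} around $p_k$ is $M_k=\exp(-2\pi sX_k)$, where $X_k$ is holomorphic in these parameters and equals $-iR_k$ at $s=0$. The exponents of~\eqref{eq:scalar} at $z_k$ are $-\nu_k$ and $1+\nu_k$, where $\nu_k$ is the small solution of $\nu_k(1+\nu_k)=sa_k$. If $\sum R_k=0$, then $M_1\cdots M_n=1$ for suitable generators. So $X=(X_1,\dots,X_n)$ satisfies
\begin{equation}
  \label{eq:variety}
  -\frac1{2\pi s}\log\bigl(e^{-2\pi sX_1}\cdots e^{-2\pi sX_n}\bigr)=0,\qquad \det X_k=\frac{a_k^2}{(1+\nu_k)^2}.
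\end{equation}
These equations are holomorphic in $(s,a,X)$, also at $s=0$, and invariant under complex conjugation. At $s=0$ and the reference value $X=v$, their derivative in $X$ is
\[
  \dot X\mapsto\Bigl(\sum\dot X_k,\ -\tr v_1\dot X_1,\ \dots,\ -\tr v_n\dot X_n\Bigr).
\]
It is onto, since the $v_k$ are nonzero and not all parallel. Let $\mathcal T$ be its kernel, and let $\Pi\colon\mathrm{sl}_2(\bbC)^n\to\bbC^{2n-3}$ be a linear map with real coefficients which is bijective on $\mathcal T$. Then nearby solutions of~\eqref{eq:variety} are determined by $(s,a,\Pi X)$.

Now let $s=\eps\kappa$ and $b_k,z_k\in\W_+$, and suppose $\sum R_k=0$. As $s$ and $a$ are real, the loop $X^\ast$ solves~\eqref{eq:variety} along with $X$. So the monodromy is real as soon as $\Pi X$ is real. The map $x\mapsto x^+=x-x_--x_-^\ast$ projects $\W$ onto $\W_+$, and its kernel consists of real loops. It is therefore enough to solve
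\[
  \sum R_k=0,\qquad(\Pi X-\Pi v)^+=0
\]
for $(b_k,z_k)\in\W_+^{2n}$, where $v$ now belongs to the given configuration.

At $\eps=0$ we have $X=-iR$, and $(b_k,z_k)=(i\beta_k,p_k)$ is a solution if the configuration is balanced. At the reference configuration, the derivative with respect to the unknowns is given by a constant $2n\times2n$ matrix. A vector in its kernel has $\dot R\in\mathcal T$ and $\Pi\dot R=0$, hence $\dot R=0$. But
\[
  \dot R_k=\dot b_kJ+\dot z_k(b_kJ'+a_kJ''),
\]
where $J,J',J''$ are independent and $b_k\ne0$. So the matrix is invertible, even if some $h_k$ vanish. The implicit function theorem gives a solution which is smooth in $\eps$ and in the configuration.
\end{proof}

\subsection{The ends}

Fix an admissible potential with all $h_k\ne0$, and put
\[
  \tau_k=\eps\beta_kh_k,\qquad\Sigma=\CP\setminus\{z_1(0),\dots,z_n(0)\}.
\]
Since $\kappa(1)=0$, all monodromies equal $1$ at $\lambda=1$. On the complement in $\CP$ of the disks $|z-p_k|\le r/4$ we have $\hat\Phi=1+O(\eps)$, up to monodromy. By theorem~\ref{thm:eval}, $f(z)=\sigma_{\hat\Phi(z)}(z)$ is a single-valued conformal immersion there, also at $\infty$, and
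\begin{equation}
  \label{eq:core}
  f=\iota+O(\eps),\qquad\dd f=\dd\iota+O(\eps)
\end{equation}
in the round metrics. Near the $k$-th puncture we use
\[
  \gamma_k=b_k/(i\beta_k),\qquad w=\gamma_k(0)(z-z_k(0)),\qquad U_k(\delta)=\{0<|w|\le\delta|h_k|\}.
\]

\begin{proposition}
  \label{prop:end}
  There are $\delta_1\in(0,\frac12]$ and $c,C_1>0$ with the following property. Let $0<\delta\le\delta_1$, and let $\eps$ be small depending on $\delta$. Then $f$ extends to $\{0<|w|\le r\}$ as a conformal immersion which is minimal away from $\Stwo$. There is $G_k=(1+O(\eps))E(x_k)\in\SL(\bbC)$, independent of $\delta$, such that the following hold for the \emph{depth function}
  \[
    d_k=-\tau_k^{-1}\,T_{h_k}\circ G_k^{-1}.
  \]
  \begin{enumerate}
  \item On $\{\delta|h_k|\le|w|\le r\}$ we have~\eqref{eq:core} and $d_k\circ f=-4\log|w|+O(1)$, with constants depending on $\delta$.
  \item On $U_k(\delta_1)$ the map $f$ is injective. It is asymptotic, in the sense of~\eqref{eq:close}, to a Delaunay cylinder of weight $\tau_k$, and
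  \[
    d_k\circ f\ge-4\log|h_k|+c\log|h_k/w|-C_1.
  \]
  \item The annulus $\{\delta|h_k|\le|w|\le\delta_1|h_k|\}$ is mapped into the half-space $h_kq''>0$. The preimage of $\Stwo$ in $U_k(\delta)$ is a sequence of nested Jordan curves around the puncture.
  \end{enumerate}
\end{proposition}

\begin{proof}
Replacing $\lambda$ by $-\lambda$ changes $(\beta,p)$ to $(-\beta,p)$ and reflects $f$ in the sphere $\iota$. Replacing $z$ by $-z$ and conjugating $\Phi$ by $\diag(i,-i)$ changes $(\beta,p)$ to $(-\beta,-p)$ and composes $f$ with $q\mapsto-q$. The assertions are invariant under both operations. So we may assume $\beta_k>0$ and $h_k>0$. We write $\beta,h,\tau$ for $\beta_k,h_k,\tau_k$, and $V=V_h$.

\smallskip
\emph{Step 1: the local frame.}
Near $|w|=r$ put $\Phi_k(w)=\Phi(z_k+w/\gamma_k)D(\gamma_k)^{-1}$. By lemma~\ref{lem:coordinate} it defines the same surface as $\Phi$. It is a frame for
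\begin{equation}
  \label{eq:local}
  \bfy_{ww}=t\Bigl(\frac h{w^2}+\frac iw+Q_0(w)\Bigr)\bfy,\qquad t=\eps\beta\kappa,
\end{equation}
where $Q_0$ is holomorphic and bounded in $\W_+$ on $|w|\le4r$. This equation continues $\Phi_k$ to the universal cover of the punctured disk.

Let $\nu=(\mu-1)/2$, so that $\nu(1+\nu)=th$ and $\nu=O(\eps h)$. Put
\[
  N=\frac{it}{1+\nu}V=\frac{i\nu}hV.
\]
Then $N=O(\eps)$ and $N^2=\nu^2$. The series $w^N\bfc(w)$ with $\bfc=\sum_{j\ge0}\bfc_jw^j$ solves~\eqref{eq:local} if and only if
\[
  \bigl(j(j-1)+(2j-1)N-\nu\bigr)\bfc_j=t\Bigl(i\bfc_{j-1}+\sum_{l\ge0}Q_{0,l}\,\bfc_{j-2-l}\Bigr),
\]
where $Q_{0,l}$ are the Taylor coefficients of $Q_0$. The equations for $j=0,1$ are solved by $\bfc_0=(ih,1)^\tp$ and $\bfc_1=(1+\nu,0)^\tp$. For $j\ge2$ the operator on the left has an inverse of norm $O(j^{-2})$. A contraction argument in the norm $\sum\|\bfc_j\|(2r)^j$ then gives $\bfc=\bfc_0+\bfc_1w+O(\eps w^2)$ on $|w|\le r$, with the corresponding bound for $\bfc_w$.

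The associated frame is $\Psi=w^N\Gamma$, where $\Gamma$ is $(\bfc_w+N\bfc/w,\ \bfc)$ divided by the square root of its constant determinant. Set
\[
  \omega=w+ih,\qquad\varrho=|w|+h.
\]
We have $N\bfc_0=-\nu\bfc_0$ and $N\bfc_1=(0,it)^\tp$. Hence, for $\delta h\le|w|\le r$,
\begin{equation}
  \label{eq:graded}
  \Gamma=\mat{1+O(\eps\varrho)&\omega+O(\eps\varrho^2)\\O(\eps)&1+O(\eps\varrho)}
  =D(\varrho)\bigl(E(\omega/\varrho)+O(\eps\varrho)\bigr)D(\varrho)^{-1}.
\end{equation}

\smallskip
\emph{Step 2: the reality condition.}
Write $\Phi_k=C\Psi$. Evaluating at $w=r$ gives $C=(1+O(\eps))E(x_k)$. The monodromy $Ce^{2\pi iN}C^{-1}$ is real and close to $1$. Its logarithm is $CVC^{-1}$ times the real loop $-2\pi t/(1+\nu)$, which vanishes only at $\lambda=\pm1$. So $CVC^{-1}$ is real. Hence $(C^\ast)^{-1}C=1+O(\eps)$ commutes with $V$, and its logarithm is $2\chi V$ for some $\chi\in\W$. Looking at the lower left entry gives $\chi=O(\eps)$, and applying $\ast$ gives $\chi^\ast=-\chi$. It follows that $G=Ce^{-\chi V}$ is real. Thus
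\[
  \Phi_k=G\,e^{\chi V}\Psi,\qquad\text{and we put}\quad G_k=G|_1.
\]

\smallskip
\emph{Step 3: the annulus $\delta h\le|w|\le r$.}
Take $|\arg w|\le\pi$. Note that $D(\varrho)^{-1}VD(\varrho)=\varrho V_{h/\varrho}$, and that $\varrho\log^2|w|$ is bounded. By~\eqref{eq:graded},
\begin{equation}
  \label{eq:Xi}
  e^{\chi V}\Psi=D(\varrho)\,\Xi\,E(\omega/\varrho)D(\varrho)^{-1},\qquad\Xi=1+\kappa Y+O(\eps\varrho),
\end{equation}
where $Y=i\eps\beta\varrho\log|w|\,V_{h/\varrho}$ satisfies $|Y|=O(\eps)$ and $|Y|^2=O(\eps\varrho)$. So $\Phi_k$ lies in the big cell. Since $D(\varrho)$ acts on $\bbR^3$ as dilation by $\varrho$, equations~\eqref{eq:equivariance} and~\eqref{eq:df} give
\[
  G_k^{-1}f=\varrho\,\sigma_\Xi(\omega/\varrho),\qquad\dd(G_k^{-1}f)=(\dd\sigma_\Xi)_{\omega/\varrho}\circ\dd w.
\]
As $|\omega/\varrho|\le1$ and $\Xi=1+O(\eps)$, this proves~\eqref{eq:core}. It also proves that $f$ lies in the upper half-space for $|w|\le h/2$, because there $\Im\omega/\varrho\ge\frac13$.

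We have $(\kappa Y)_\bbR|_1=Y-\bar Y=2Y$. By~\eqref{eq:split}, the real factor of $\Xi$ at $\lambda=1$ is therefore $e^{2Y}(1+O(\eps\varrho))$. Hence $\sigma_\Xi(\omega/\varrho)=e^{2Y}q$ for a point $q=\iota(\omega/\varrho)+O(\eps)$ with $\Im q'=O(\eps\varrho)$. The matrix $e^{2Y}$ translates $\Zyl_{h/\varrho}$ by $4\tau\log|w|$. Since $|\omega|^2+h^2\ge\varrho^2/5$, formula~\eqref{eq:T} gives $T_{h/\varrho}(q)=O(\eps h)$. Thus
\[
  T_h(G_k^{-1}f)=4\tau\log|w|+O(\tau),
\]
which completes the proof of (1).

\smallskip
\emph{Step 4: the Delaunay region.}
All constants in this step are independent of $\delta$. Substitute $\omega=h\tan(u/2)$, that is,
\[
  w=-\frac{2ih\zeta}{1+\zeta},\qquad\zeta=e^{iu}.
\]
Choose $y_0>1$ such that $|w|\le\min(r,h/2)$ for $y\ge y_0-1$. In this region
\[
  h\frac{\dd\zeta^2}{\zeta^2}=\Bigl(\frac h{w^2}+\frac iw+O(1/h)\Bigr)\dd w^2,\qquad\dd w^2=O(h^2)\,\dd\zeta^2.
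\]
The Schwarzian derivative of $\tan(u/2)$ is $\frac12$. So $\tilde\bfy=\omega_u^{-1/2}\bfy$ satisfies
\[
  \tilde\bfy_{uu}=-\bigl(\mu^2/4+O(\tau\zeta^2)\bigr)\tilde\bfy,
\]
with an error term holomorphic in $\zeta$. Let $\tilde\Phi=(\tilde\bfy_u,\tilde\bfy)$ be the frame obtained in this way from $e^{\chi V}\Psi$. The two differ by a gauge which does not depend on $\lambda$.

We seek a solution $e^{uA}P$ with $P=\sum P_j\zeta^j$, $P_0=1$ and $P_1=0$. The recursion for $P_j$ involves the inverse of $ij+\operatorname{ad}A$. This has norm $O(1/j)$ for $j\ge2$, because $\operatorname{ad}A$ is close to a constant operator with eigenvalues $0,\pm i$. As in step~1 we obtain
\[
  \tilde\Phi=\tilde C\,e^{uA}P,\qquad P=1+O(\tau\zeta^2)\quad\text{for }y\ge y_0.
\]

It remains to determine $\tilde C$. The same substitution turns the frame $E(\omega)$ into $D(h/2)e^{uA|_1}$. So~\eqref{eq:Xi} at $u=iy_0$, where $|w|$ and $\varrho$ are comparable to $h$, shows that $\tilde C=D(\mu h/2)C'$ with $C'=1+O(\eps)$. The monodromy of $\tilde\Phi$ under $u\mapsto u+2\pi$ is
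\[
  -e^{2\pi iN}=D(\mu h/2)\,e^{2\pi A}\,D(\mu h/2)^{-1}.
\]
Here we used that $D(\mu h/2)$ conjugates $2A/\mu$ into $-V/h$, and that $e^{2\pi A/\mu}=-1$. Hence $C'$ commutes with $e^{2\pi A}$. It therefore commutes with $A$ for $\lambda\ne\pm1$, and by continuity everywhere. So $C'=e^{\chi'A}$ with $\chi'=O(\eps)$.

Split $\chi'=\chi'_\bbR+iy_\ast+\chi_+$ with $y_\ast\in\bbR$ and $\chi_+\in\lambda\W_+$. Then $b=e^{\chi_+A}$ is a gauge with $b|_0$ unipotent, and
\[
  \tilde\Phi=\bigl(D(\mu h/2)e^{\chi'_\bbR A}\bigr)\cdot\bigl(e^{(u+iy_\ast)A}\,bPb^{-1}\bigr)\cdot b .
\]
The first factor is real. At $\lambda=1$ it is a screw motion of $\Zyl_2$ followed by $D(h/2)$, so it is an isometry $\Zyl_2\to\Zyl_h$ which shifts the axial coordinate by $O(\eps)$. The second factor is a frame to which proposition~\ref{prop:perturb} applies, in the variable $u+iy_\ast$. Together with step~3 this shows that $\Phi_k$ lies in the big cell over the whole punctured disk.

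Choose $\delta_1$ so that $U_k(\delta_1)\subset\{y\ge y_1+1\}$. Then $f$ is injective on $U_k(\delta_1)$ and asymptotic to a Delaunay cylinder. On $U_k(\delta_1)$ we have $y=\log|h/w|+O(1)$ and
\[
  T_h(G_k^{-1}f)=\mathrm{const}+T(y+y_\ast)+O(\tau).
\]
The second inequality of lemma~\ref{lem:chord}, combined with (1) on the circle $|w|=\delta_1h$, gives the bound in (2).

Finally, by~\eqref{eq:profile} the function $\sin\phi(y)$ vanishes exactly on $y_\tau\bbZ$, and its slope is bounded away from $0$ where $|\sin\phi|\le\frac12$. So by~\eqref{eq:close} the preimage of $\Stwo$ in this region consists of one closed graph over the $x$-circle near each positive multiple of $y_\tau$. As $y_\tau\to\infty$ for $\tau\to0$, this proves (3).
\end{proof}

\subsection{Existence of $n$-noids}

The monodromy around the $k$-th puncture has the eigenvalues $e^{\pm2\pi i\nu}=-e^{\pm\pi i\mu}$, with $\tau=\tau_k$. So proposition~\ref{prop:end} gives the following result.

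\begin{theorem}
  \label{thm:noid}
  For small $\eps$, every admissible potential with all $h_k\ne0$ defines an $n$-noid $f\colon\Sigma\to\Sthree$ with weights $\tau_k=\eps\beta_kh_k$. Each end is embedded, is asymptotic to a Delaunay cylinder, and converges to a point of $\Stwo$.
\end{theorem}

\begin{remark}
  \label{rem:open}
  The open $n$-noids of~\cite[theorem~2.13]{BHS} with $n\ge3$ come from smooth families of potentials of the form~\eqref{eq:potential}, over a fixed balanced configuration of nonreal points. To see this, apply a Cayley transformation to $z$, and normalize the $\lambda$-dependent factor to be the real loop $\kappa$, as in remark~\ref{rem:agree}. The dependence of the quadratic residues on the parameter is absorbed by changing $\beta_k$ by $O(\eps)$. These potentials are then admissible. Thus for small parameter these open $n$-noids extend to $n$-noids, as conjectured in~\cite[remark~2.10]{BHS}.
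\end{remark}

\begin{corollary}
  \label{cor:conformal}
  For $n\ge2$, every $n$-punctured Riemann sphere is the domain of an $n$-noid.
\end{corollary}

\begin{proof}
For $n\le3$ there is only one conformal type. Use $f_\tau$ for $n=2$, and the configuration $\beta=(1,1,-2)$, $p=(-1+i,\,1+i,\,-i\sqrt2)$ for $n=3$.

Let $n\ge4$. After a generic M\"obius transformation the punctures $p_k$ are finite and nonreal, and no three of them lie on a circle orthogonal to the real line. Then any three of the vectors $(1,x_k,|p_k|^2)$ are independent. So~\eqref{eq:balance} has a solution with all $\beta_k\ne0$, which can be continued smoothly to nearby $p$. By lemma~\ref{lem:potential}, the map $p\mapsto(z_k(0))_k$ is continuous and $O(\eps)$-close to the identity on a fixed ball. By Brouwer's theorem it takes the prescribed value for small $\eps$.
\end{proof}

\section{Embedded $n$-noids}
\label{sec:embedded}

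\subsection{Intersecting ends}

The $k$-th end converges to a point close to $(x_k\pm i|h_k|,0)$, where $\pm$ is the sign of $\beta_k$. Thus this sign determines the side of the sphere $\iota$ into which the end goes. If the configuration is kept fixed, as in remark~\ref{rem:open}, two ends on the same side meet.

\begin{proposition}
  \label{prop:intersect}
  Fix a balanced configuration of $n\ge3$ nonreal points. For small $\eps$, the $n$-noids of theorem~\ref{thm:noid} whose configurations are $O(\eps)$-close to it are not embedded.
\end{proposition}

\begin{proof}
There are $k\ne l$ with $\beta_k\beta_l>0$ and $p_l\ne\bar p_k$. Otherwise the $v_k$ of each sign would be parallel, and $\sum v_k=0$ would make all of them parallel. The level sets of $T_{h_k}\circ E(x_k)^{-1}$ and of $T_{h_l}\circ E(x_l)^{-1}$ form two different pencils of spheres. Hence two of these spheres meet transversally at a point $q$ which lies on the side of the two ends and on neither axis.

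By~\eqref{eq:profile}, between consecutive extrema of $\phi$ the function $T$ changes by at most $4\tau y_\tau$, which tends to $0$ with $\tau$. The extreme values of $\phi$ tend to $\pm\pi/2$. Moreover $T'/\phi'\to0$ uniformly where $|\phi|$ stays away from $\pi/2$. So by~\eqref{eq:close} each of the two ends contains disks which converge in $C^1$, as $\eps\to0$, to a neighborhood of $q$ in the corresponding sphere. These disks intersect for small $\eps$.
\end{proof}

\subsection{Separating the ends}

\begin{theorem}
  \label{thm:embedded}
  There is $K>0$ such that the following holds for small $\eps$. Suppose that
  \begin{equation}
    \label{eq:criterion}
    |h_k|\le e^{-K/\eps}\quad\text{whenever }\beta_k\beta_l>0\text{ for some }l\ne k.
  \end{equation}
  Then the $n$-noid of theorem~\ref{thm:noid} is embedded, and it extends to a continuous injective map $\CP\to\Sthree$.
\end{theorem}

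\begin{proof}
Extend $f$ continuously to the punctures, where $d_k\circ f=+\infty$, and add the punctures to the sets $U_k(\delta)$. We will choose large constants $K$ and $L$, then $\delta_2<\delta_1$ depending on $L$, and finally $\eps$. The constants $c,C,C_2$ do not depend on these choices. Put
\[
  U_k=U_k(\delta_1),\qquad U_k'=U_k(\delta_2),\qquad\ell_k=-4\log|h_k|.
\]
Note that $\ell_k\ge-C$ and $\tau_k\ell_k=O(\eps)$.

\smallskip
\emph{The depth functions.}
Define smooth functions on $\Sthree$ by
\[
  \eta(q)=\frac{2\Im q'}{1+|q|^2},\qquad\rho_k(q)=\frac{|q-(x_k,0)|^2+h_k^2}{1+|q|^2}.
\]
The function $\rho_k$ can vanish only at a real point $p_k$. By compactness,
\begin{equation}
  \label{eq:rho}
  \rho_k+\rho_l\ge c\quad(k\ne l),\qquad\rho_k(\iota(z))\ge c\quad(|z-p_k|\ge r/2).
\end{equation}
Let $\tilde\eta_k$ and $\tilde\rho_k$ be the compositions of $\eta$ and $\rho_k$ with $E(x_k)G_k^{-1}=1+O(\eps)$. Then $\tilde\eta_k=\eta+O(\eps)$ and $0<\tilde\rho_k=\rho_k+O(\eps)$, and~\eqref{eq:T} becomes
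\begin{equation}
  \label{eq:depth}
  \frac{\tanh(\tau_kd_k)}{\tau_k}=\frac{\tilde\eta_k}{\eps\beta_k\tilde\rho_k}.
\end{equation}

We claim that
\begin{equation}
  \label{eq:outside}
  d_k\circ f\le\ell_k+C_2\quad\text{outside }U_1\cup\dots\cup U_n.
\end{equation}
On the annulus $\delta_1|h_k|\le|w|\le r$ this is proposition~\ref{prop:end}(1) with $\delta=\delta_1$. On the rest of the set, $f=\iota+O(\eps)$ gives $\tilde\eta_k\circ f=O(\eps)$ and $\tilde\rho_k\circ f\ge c/2$. There $d_k\circ f$ is bounded by~\eqref{eq:depth}.

Take $L>C_2$. By proposition~\ref{prop:end}(2) we can choose $\delta_2$ so that
\begin{equation}
  \label{eq:inside}
  d_k\circ f\ge\ell_k-C_1\ \text{ on }U_k,\qquad d_k\circ f\ge\ell_k+L\ \text{ on }U_k'.
\end{equation}
The left side of~\eqref{eq:depth} increases with $d_k$. It is at least $d_k$ for $d_k\le0$, and at least $d_k/2$ for $0\le|\tau_k|d_k\le1$. So for large $L$ and small $\eps$,
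\begin{equation}
  \label{eq:balls}
  \frac{\tilde\eta_k}{\eps\beta_k\tilde\rho_k}\ge\frac{\ell_k}2-C\ \text{ on }f(U_k),\qquad
  \frac{\tilde\eta_k}{\eps\beta_k\tilde\rho_k}\ge\frac L4\ \text{ on }f(U_k').
\end{equation}

\smallskip
\emph{The core.}
Let $\Omega$ be the closure of $\CP\setminus\bigcup U_k'$. It is the complement of disjoint round disks, so any two of its points are joined in $\Omega$ by a path of length at most $C$ times their distance. By proposition~\ref{prop:end}(1) with $\delta=\delta_2$, the estimate~\eqref{eq:core} holds on $\Omega$. Viewed as a map into $\bbR^4\supset\Sthree$, the difference $f-\iota$ therefore has a Lipschitz constant which tends to $0$ with $\eps$. So $f$ is injective on $\Omega$.

\smallskip
\emph{Double points.}
Suppose $f(z)=f(\tilde z)=q$ with $z\ne\tilde z$. The two points are not both in $\Omega$, so we may assume $z\in U_k'$. By proposition~\ref{prop:end}(2), $\tilde z\notin U_k$. By~\eqref{eq:outside} and~\eqref{eq:inside} it follows that $\tilde z\in U_l$ for some $l\ne k$.

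If $\beta_k\beta_l>0$, then $\eps\ell_k\ge4K$ and $\eps\ell_l\ge4K$. Since $|\eta|\le1$, the first inequality in~\eqref{eq:balls} gives $\tilde\rho_k(q)+\tilde\rho_l(q)\le C/K$. This contradicts~\eqref{eq:rho} for large $K$.

If $\beta_k\beta_l<0$, say $\beta_k>0$, then~\eqref{eq:balls} gives
\[
  \tfrac14L\eps\beta_k\,\tilde\rho_k(q)\le\tilde\eta_k(q)\le\tilde\eta_l(q)+C\eps\le C\eps.
\]
So $\tilde\rho_k(q)\le C/L$. If $\tilde z\in U_l'$, then by symmetry also $\tilde\rho_l(q)\le C/L$. If $\tilde z\notin U_l'$, then $\tilde z\in\Omega$, and $q$ is arbitrarily close to $\iota(\tilde z)$ for small $\eps$. For large $L$ both cases contradict~\eqref{eq:rho}.
\end{proof}

\subsection{Existence of embedded $n$-noids}

It remains to find balanced configurations which satisfy~\eqref{eq:criterion}. This is the reason for allowing real points in the reference configuration.

\begin{theorem}
  \label{thm:main}
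  \mbox{}
  \begin{enumerate}
  \item For every $n\ge2$ there is an embedded minimal $n$-noid in $\Hthree\cup\Stwo\cup\Hthree$. It can be chosen so that one component of its intersection with $\Hthree$ is a complete, properly embedded open $n$-noid, bounded by $n$ disjoint real analytic Jordan curves in $\Stwo$.
  \item For every $n\ge4$ there is $\tau_0>0$ such that any real numbers $\tau_1,\dots,\tau_n$ with $0<|\tau_k|<\tau_0$ are the weights of an embedded minimal $n$-noid.
  \end{enumerate}
\end{theorem}

\begin{proof}
(1) For $n=2$ take $f_\tau$ and its part $0<y<y_\tau$. For $n\ge3$ choose distinct real numbers $x_1,\dots,x_{n-1}$ with sum $0$. For $h\ge0$ put
\[
  \beta_k=1,\quad p_k=x_k+ih\quad(k<n),\qquad\beta_n=1-n,\quad p_n=-i\Bigl(h^2+\frac1{n-1}\sum_{k<n}x_k^2\Bigr)^{1/2}.
\]
These configurations are balanced, and $\beta_n$ is the only negative coefficient. Take $h=0$ as the reference configuration. For small $\eps$ and $0<h\le e^{-K/\eps}$, lemma~\ref{lem:potential} and theorems~\ref{thm:noid} and~\ref{thm:embedded} give an embedded $n$-noid.

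Consider the height $2q''/(1+|q|^2)$ of $f$ on the core $\Omega$. It is $C^1$-close to the height of $\iota$. So it has the sign of $\Im z$ outside a thin band around $\bbR\cup\{\infty\}$. Inside the band it has positive derivative along the meridians from $-i$ to $i$. On the boundary of $U_k'$ it has the sign of $h_k$, by proposition~\ref{prop:end}(3). Hence each meridian contains exactly one zero in $\Omega$. The zeros form a Jordan curve which separates $U_n'$ from $U_1',\dots,U_{n-1}'$. Together with the outermost curves of proposition~\ref{prop:end}(3) in $U_1',\dots,U_{n-1}'$, it bounds a sphere with $n$ holes which is mapped into the upper half-space. The closure of this domain is embedded and meets $\Stwo$ orthogonally along its boundary. So the domain is properly embedded in $\Hthree$, and therefore complete.

(2) Choose distinct real points $x_k$ and let $\beta_k=\prod_{l\ne k}(x_k-x_l)^{-1}$. Then $\sum\beta_kx_k^j=0$ for $0\le j\le n-2$, so this configuration is balanced. Take it as the reference configuration and fix a small $\eps$. With $h_k=\tau_k/(\eps\beta_k)$, the balancing condition becomes
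\[
  \sum_k\beta_k\Bigl(1,\ x_k,\ x_k^2+\frac{\tau_k^2}{\eps^2\beta_k^2}\Bigr)=0.
\]
At $\tau_1=\dots=\tau_n=0$ this system has rank $3$ in $\beta$. For all small $\tau_k$ it therefore has a solution near the reference value, and then $|h_k|\le e^{-K/\eps}$ for all $k$. Now apply lemma~\ref{lem:potential} and theorems~\ref{thm:noid} and~\ref{thm:embedded}.
\end{proof}

\begin{remark}
  Part~(1) proves~\cite[conjecture~2.14]{BHS}. By part~(2), for every $n\ge4$ there are embedded $n$-noids all of whose ends have the same weight. All our surfaces have small weights. We do not prove embeddedness of the particular dihedrally symmetric $n$-noids computed numerically in~\cite{BHS}.
\end{remark}

\end{document}
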